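# Centers of infinitesimal Hecke algebras in odd characteristic, for all parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the center, the PI degree and the Azumaya locus of every infinitesimal Hecke algebra of $\mathfrak{sp}_{2n}$ ($n\ge1$) and of $\mathfrak{gl}_n$ ($n\geq 2$), in every odd characteristic $p$. Earlier results required $p$ to be large compared with the degree of the deformation parameter. For $n\ge2$, every central element of the undeformed algebra lifts, and the Azumaya and smooth loci coincide. For $\mathfrak{sl}_2$, both statements can fail, and a single coefficient of the parameter decides exactly when.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p>2$. Let $(G,V)$ be $(Sp_{2n},k^{2n})$ or $(GL_n,\,k^n\oplus (k^n)^*)$. Put
$$\mathfrak g=\operatorname{Lie}G,\qquad U=U(\mathfrak g),\qquad L=\mathfrak g\ltimes V,\qquad A=U(L).$$
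For a $\mathfrak g$-equivariant map $\kappa:\Lambda^2V\to U$, let
$$H=(T(V)\rtimes U)\big/\big([v,v']-\kappa(v,v')\big).$$
Filter $H$ by $\deg U=0$, $\deg V=1$. Degrees and symbols refer to this filtration unless stated otherwise. Following [EGG], $H$ is an *infinitesimal Hecke algebra* if the natural map $A\to\operatorname{gr}H$ is an isomorphism. The $p$-center $R$ of $U$, generated by the elements $x^p-x^{[p]}$, is central in $H$.

For $\mathfrak{sl}_2=\mathfrak{sp}_2$, take the standard basis $e,h,f$ and the basis $x,y$ of $V$ with $[e,x]=0$ and $[f,x]=y$. The algebra $H=H_z$ is given by $[x,y]=z$. Every $z\in Z(U)$ gives an infinitesimal Hecke algebra, since the Jacobi condition on $\Lambda^3V=0$ is vacuous. Put $\Delta=h^2-2h+4ef$.

### Previous results

Tikaradze [T1] treated $\mathfrak{sl}_2$ with $z\in k[\Delta]$ and $\deg_\Delta z<p-1$. He proved that $\operatorname{gr}Z(H_z)=Z(A)$, that the PI degree is $p^2$, and that the Azumaya and smooth loci coincide.

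For $\mathfrak{gl}_n$, he conjectured the analogous description of the center and of the Azumaya locus in [T3]. He proved it in [T4] for $p$ sufficiently large in terms of $n$ and the degree of the parameter.

Over $\mathbb C$, Losev and Tsymbaliuk [LT] identified the universal versions of both families with finite $W$-algebras. Shu and Zeng [SZ] described the centers and Azumaya loci of finite $W$-algebras for $p\gg0$. The ambient Lie algebra grows with the degree of $\kappa$, so this route also needs $p$ large compared with that degree.

Without such a restriction, the only result I know is [T2]: for $\mathfrak{gl}_n$, if $\kappa$ vanishes on $\Lambda^2k^n$ and on $\Lambda^2(k^n)^*$, then $H$ is finite over its center.

### New results

For $\mathfrak{sl}_2$, put
$$E=e^p,\qquad F=f^p,\qquad J=h^p-h,\qquad D=J^2+4EF,\qquad C=\Delta+1 .$$
Then $R=k[E,F,J]$, and $Z(U)=R[C]/\big(C(C^{(p-1)/2}-1)^2-D\big)$ by [RS]. So every parameter has a unique expansion
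$$z=z_0+z_1\Delta+\dots+z_{p-2}\Delta^{p-2}+c\,\Delta^{p-1},\qquad z_i,c\in R .$$
Set $r=1$ if $c=0$, and $r=p$ otherwise. Set $q=pr$ and $t_0=ey^2+hxy-fx^2\in A$.

**Theorem A.** *Let $z\in Z(U(\mathfrak{sl}_2))$ be arbitrary.*

1. *There are central elements $X,Y,T\in H_z$ with symbols $x^q,y^q,t_0^r$, and a monic polynomial $N\in R[T]$ of degree $p$, such that*
$$Z(H_z)=R[X,Y,T]\big/\big(E^rY^2+J^rXY-F^rX^2-N(T)\big).$$
*Moreover $\operatorname{gr}Z(H_z)=R[x^q,y^q,t_0^r]$. This equals $Z(A)$ if and only if $c=0$.*
2. *$H_z$ is finite over its center. Its PI degree is $p^2$ if $c=0$, and $p^3$ otherwise.*
3. *If $c=0$, the Azumaya locus is the smooth locus. Otherwise it is the smooth locus with the zero set of $c$ removed. The two loci coincide if and only if $c\in k$.*

The proof gives explicit formulas for $X,Y,T$ and $N$.

**Corollary.** *Let $z\in k[\Delta]$.*

- *If $\deg_\Delta z=p-1$, then $\operatorname{gr}Z(H_z)\neq Z(A)$ and the PI degree is $p^3$.*
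- *If $\deg_\Delta z\le 2p-2$, the Azumaya and smooth loci coincide.*
- *If $\deg_\Delta z=2p-1$, they differ.*

Indeed, $D$ is monic of degree $p$ in $\Delta$. So in these three cases $c$ is, respectively, a nonzero constant, a constant, and a polynomial of degree one in $D$.

In higher rank there are no exceptional parameters. Put $m=(\dim L-n)/2$. Thus $m=n^2+n$ for $\mathfrak{sp}_{2n}$, and $m=(n^2+n)/2$ for $\mathfrak{gl}_n$.

**Theorem B.** *Let $n\ge2$ and $p>2$, and let $H$ be any infinitesimal Hecke algebra of $\mathfrak{sp}_{2n}$ or $\mathfrak{gl}_n$. Then $\operatorname{gr}Z(H)=Z(A)$.*

*More precisely, there are central elements $X_v$ with symbols $v^p$, for $v$ in a basis of $V$, and central elements $T_1,\dots,T_n$ of degree $2$, such that $Z(H)$ is free over the polynomial ring $R[X_v]$ with basis $T_1^{\alpha_1}\cdots T_n^{\alpha_n}$, $0\le\alpha_i<p$. The algebra $H$ is finite over its center and has PI degree $p^m$. Its Azumaya and smooth loci coincide.*

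Theorem A is proved in §3, and Theorem B in §§4–5. The two proofs are independent, and the notation introduced in §3 is local to that section.

## 2. Two general lemmas

Since $\operatorname{gr}H=A$, the algebra $H$ is a Noetherian domain of finite global dimension and is free over $R$. It is $\mathbb Z/2$-graded, with $V$ odd.

Suppose that $H$ is finite over a finitely generated center. Its rank over the center is the square of its PI degree. Every simple module has dimension at most the PI degree, with equality exactly over the Azumaya locus [BG, Proposition 3.1].

The first lemma is a local form of [BG, Theorem 3.8].

**Lemma 2.1.** *Suppose $H$ is finite and free over a central polynomial subalgebra. Then Azumaya points are smooth. If the non-Azumaya locus has codimension at least $2$ in an open set $\Omega\subset\operatorname{Spec}Z(H)$, then every smooth point of $\Omega$ is Azumaya.*

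*Proof.* At an Azumaya point $\mathfrak m$, the algebra $H_{\mathfrak m}$ is free over $Z(H)_{\mathfrak m}$ and has finite global dimension. So $H/\mathfrak mH$ has finite projective dimension over $Z(H)_{\mathfrak m}$, which is therefore regular.

Conversely, $H$ is a maximal Cohen–Macaulay $Z(H)$-module, so it is locally free on the smooth locus. There the non-Azumaya locus is the zero set of the determinant of $H\otimes_{Z(H)} H^{\rm op}\to\operatorname{End}_{Z(H)}H$. It is thus empty or of pure codimension one. ∎

The second lemma is a degeneration argument of the kind used in [PS] and [T5]. Let $\mathcal M$ be a nonnegatively filtered module over a nonnegatively filtered commutative $k$-algebra $\mathcal O$. Assume that $\operatorname{gr}\mathcal O$ is a finitely generated domain, that $\operatorname{gr}\mathcal M$ is finite over it, and that $\mathcal M$ and $\operatorname{gr}\mathcal M$ both have rank $\rho$.

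Fix finitely many $\mathcal O$-linear operators on $\mathcal M$, each raising the filtration by at most a specified amount. They induce homogeneous operators on $\operatorname{gr}\mathcal M$. Call a closed point *bad* unless the fiber there has dimension $\rho$ and is irreducible under the operators.

**Lemma 2.2.** *For every $d\in\mathcal O$, including $d=0$,*
$$\dim\big(\operatorname{Bad}(\mathcal M)\cap\{d=0\}\big)\le\dim\big(\operatorname{Bad}(\operatorname{gr}\mathcal M)\cap\{\operatorname{gr}d=0\}\big).$$

*Proof.* Pass to the Rees algebra and Rees module, with parameter $\hbar$. The module is locally free on the open set where the fiber has dimension $\rho$. On that set irreducibility is an open condition, by Burnside's theorem. So the bad set is closed, and it is $\mathbb G_m$-stable.

Intersect it with the zero set of the homogenization of $d$. The two sets in the statement are the fibers of this intersection at $\hbar=1$ and $\hbar=0$. Every irreducible component meets $\hbar=0$, because the grading is nonnegative. Now apply Krull's principal ideal theorem. ∎

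## 3. The case of $\mathfrak{sl}_2$

### 3.1. Shift operators

We split $x$ into two shift operators, as in the theory of Mickelsson algebras. Adjoin an invertible central square root $\delta$ of $D$, and set $\tilde H=H\otimes_RR[\delta^{\pm1}]$. Then $H\subset\tilde H$, and $e$ is not a zero divisor in $\tilde H$. Let $\iota$ be the involution that fixes $H$ and sends $\delta$ to $-\delta$.

Put $s=\delta\,(C^{(p-1)/2}-1)^{-1}$. Then
$$s^2=C,\qquad s^p-s=\delta,\qquad\iota(s)=-s .$$
In particular $s+i$ is invertible for all $i\in\mathbb F_p$. We will repeatedly use that an $\iota$-fixed element of $H+sH$ lies in $H$.

Put
$$w=(h-1)x+2ey,\qquad t=ey^2+hxy-fx^2-\tfrac12(h+1)z .$$
Using $C=(h-1)^2+4ef=(h+1)^2+4fe$, the defining relations give
$$[e,w]=0,\qquad [C,x]=2w-x,\qquad[C,w]=2Cx-w,\tag{1}$$
$$xw-wx+x^2=2ez,\qquad w^2+wx-Cx^2=4et.\tag{2}$$

Define $x_\pm=(2s)^{-1}(sx\pm w)$, so that $x=x_++x_-$ and $w=s(x_+-x_-)$. The elements $x_\pm$ commute with $e$, satisfy $[h,x_\pm]=x_\pm$, and are interchanged by $\iota$. By (1), $x_\pm C=(s\mp1)^2x_\pm$. Since $(s\mp1)^{p-1}-1=\delta/(s\mp1)$, it follows that
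$$x_\pm s=(s\mp1)x_\pm .$$
When we substitute into (2), the terms $x_\pm^2$ cancel, leaving
$$(s+1)x_-x_+-(s-1)x_+x_-=ez,\qquad s(s+1)x_-x_++s(s-1)x_+x_-=-2et.$$
With $a=t-sz/2$, these equations become
$$x_-x_+=\frac{-e\,a}{s(s+1)},\qquad x_+x_-=\frac{-e\,\iota(a)}{s(s-1)}.\tag{3}$$
They also show that $t$ commutes with $s,e,h$, and hence with $f$.

Let $\Gamma_0=R[s]$ and $\Gamma=\Gamma_0[t]$. The ring $\Gamma_0$ has the single defining relation $(s^p-s)^2=D$ over $R$, and $\Gamma$ is a polynomial ring over $\Gamma_0$. We have $\Gamma=\Gamma^\iota\oplus s\Gamma^\iota$, where $\Gamma^\iota=Z(U)[t]\subset H$.

Define an $R$-automorphism $\sigma$ of $\Gamma$ by
$$\sigma(s)=s+1,\qquad\sigma(\iota a)=a.$$
Then $\iota\sigma\iota=\sigma^{-1}$. Applying (3) to both sides of $x_-(x_+x_-)=(x_-x_+)x_-$ gives $x_-\iota(a)=ax_-$. Therefore
$$x_\mp\,\varphi=\sigma^{\pm1}(\varphi)\,x_\mp\qquad(\varphi\in\Gamma).\tag{4}$$
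We extend $\sigma$ to $\Gamma[\delta^{-1},e]$ by fixing $e$.

Put $a_i=\sigma^i(a)$. Then $\iota(a_i)=a_{-i-1}$ and $a_i-a_{i-1}=-\sigma^i(sz)$. The binomial theorem gives
$$\sum_{i\in\mathbb F_p}(s+i)^{2j+1}=\begin{cases}0,&0\le j<p-1,\\-\delta,&j=p-1.\end{cases}$$
The element $c$ is also the top coefficient of $z$ in the basis $1,C,\dots,C^{p-1}$. So $a_p-a_0=c\delta$. That is, $\sigma^p$ fixes $\Gamma_0$ and
$$\sigma^p(t)=t+c\delta.\tag{5}$$
In particular, $\sigma$ has order $q$.

### 3.2. The element $T$

By (4), an element of $\Gamma$ fixed by $\sigma$ and $\iota$ is a central element of $H$.

Let $g=t$ if $c=0$, and $g=t^p-(c\delta)^{p-1}t$ otherwise. Then $g$ is fixed by $\sigma^p$ and $\iota$, and $\sigma(g)-g\in\Gamma_0$. Define
$$T=-\sum_{i=0}^{p-1}\sigma^i(s^{p-1}g),\qquad N=a_0a_1\cdots a_{q-1}.$$
Both elements are fixed by $\sigma$ and $\iota$, so they are central in $H$. Since $\sum_i(s+i)^{p-1}=-1$, we have $T\in g+\Gamma_0$. Thus $T$ has symbol $t_0^r$.

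By (5), $\prod_{l=0}^{r-1}a_{pl}=T-\gamma$ for some $\gamma\in\Gamma_0$. Hence $N=\prod_{i=0}^{p-1}(T-\sigma^i\gamma)$ is monic of degree $p$ in $T$. Its coefficients lie in $\Gamma_0^{\langle\sigma,\iota\rangle}=R[\delta]^\iota=R$.

### 3.3. The elements $X$ and $Y$

We need a variant of the classical continuant formula for periodic tridiagonal matrices. Suppose that elements $\alpha,\beta$ and commuting elements $b_i$ ($i\in\mathbb Z$) of a ring satisfy
$$\alpha\beta=b_0,\qquad\beta\alpha=b_{-1},\qquad\alpha b_i=b_{i+1}\alpha,\qquad\beta b_i=b_{i-1}\beta .$$
Label the edge $\{l,l+1\}$ by $l$. A *matching* is a set of pairwise disjoint edges. Define
$$K_{i,j}(\xi)=\sum_{\mathfrak a}\xi^{\,j-i+1-2|\mathfrak a|}\prod_{l\in\mathfrak a}(-b_l),$$
where $\mathfrak a$ runs over the matchings of the path $i,i+1,\dots,j$. Put $K_{i,i-1}=1$ and $K_{i,i-2}=0$. For a polynomial $\Phi=\sum\varphi_l\xi^l$, write $\Phi\circ u=\sum\varphi_l\,u\,(\alpha+\beta)^l$.

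**Lemma 3.1.** *We have $\alpha^p+\beta^p=\Phi\circ1+\Psi\circ\beta$, where*
$$\Phi=K_{0,p-1}-b_{-1}K_{1-p,-2},\qquad\Psi=K_{1-p,-1}-K_{1,p-1}.$$
*If $b_{i+p}=b_i$ for all $i$, then $\Psi=0$ and $\Phi$ is the analogous sum over the matchings of the cycle $\mathbb Z/p$.*

*Proof.* We have the recurrences
$$\alpha^{j+1}=\alpha^j(\alpha+\beta)-b_{j-1}\alpha^{j-1},\qquad K_{i,j}=\xi K_{i,j-1}-b_{j-1}K_{i,j-2}.$$
By induction, $\alpha^j=K_{1,j-1}\circ\alpha-b_0K_{2,j-1}\circ1$ for $j\ge1$. Since $K_{0,j-1}=\xi K_{1,j-1}-b_0K_{2,j-1}$, this gives
$$\alpha^j=K_{0,j-1}\circ1-K_{1,j-1}\circ\beta.$$
The mirror image of the first formula is $\beta^j=K_{1-j,-1}\circ\beta-b_{-1}K_{1-j,-2}\circ1$. Add the last two formulas for $j=p$. In the periodic case, the two terms of $\Phi$ count the matchings of the cycle without and with the edge $-1$. ∎

**Lemma 3.2.** *The element $X_1=x_+^p+x_-^p$ lies in $H$ and has symbol $x^p$.*

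*Proof.* Apply Lemma 3.1 with $\alpha=x_-$, $\beta=x_+$ and $b_i=-ea_i/((s+i)(s+i+1))$.

The coefficients of $K_{1-p,-1}$ lie in $s\delta^{-1}\Gamma[e]$, because a matching covers each vertex at most once. We have $K_{1,p-1}=\sigma^pK_{1-p,-1}$, and $(\sigma^p-1)\Gamma\subset\delta\Gamma$ by (5). So $\Psi$ has coefficients in $s\Gamma[e]$. As $sx_+=(sx+w)/2$, we get $\Psi\circ x_+\in H+sH$.

For the same reason, $\delta\Phi$ has coefficients in $\Gamma[e]$. Modulo $\delta$ the sequence $a_i$ is $p$-periodic, so
$$\delta\Phi\equiv\sum_{\mathfrak a}\ \prod_{l\in\mathfrak a}(ea_l)\prod_{i\text{ not covered by }\mathfrak a}\big((s+i)\xi\big)\pmod\delta,$$
where $\mathfrak a$ runs over the matchings of $\mathbb Z/p$. This sum is $\sigma$-invariant modulo $\delta$.

Modulo $s$, the involution $\iota$ acts trivially, so $a_l\equiv a_{-l-1}$. The number of uncovered vertices is odd. Hence the reflection $i\mapsto-i$ of the cycle shows that the sum equals its own negative modulo $s$, so it vanishes modulo $s$. By $\sigma$-invariance it vanishes modulo each $s+i$, and therefore modulo their product $\delta$. Thus $\Phi$ has coefficients in $\Gamma[e]$.

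We conclude that $X_1\in H+sH$. Since $X_1$ is $\iota$-fixed, it lies in $H$.

It remains to find the symbol. The operator $\sigma^p-1$ lowers the degree in $t$, so $\Psi\circ x_+$ has degree less than $p$. The coefficient of $\xi^{p-2j}$ in $\Phi$ has degree at most $j$ in $t$. For $j>0$, its $t^j$-coefficient is $e^j$ times an element of $\delta^{-1}k[s]$ that vanishes at $s=\infty$. That element lies in $\Gamma_0\cap\delta^{-1}k[s]=k[s]$, so it is zero. ∎

**Lemma 3.3.** *The elements $x_\pm^q$ are central in $\tilde H$. Their sum $X$ lies in $H$ and has symbol $x^q$.*

*Proof.* The element $x_-^q$ commutes with $e,h,s$, hence with $f$. It commutes with $x_+$, because $b_{q-1}=b_{-1}$. So it commutes with $x$ and with $y=[f,x]$. Applying $\iota$ gives the same for $x_+^q$.

If $q=p$, Lemma 3.2 finishes the proof. Let $q=p^2$, and put $\nu=a_0\cdots a_{p-1}$. By (3) and (4),
$$x_-^px_+^p=-E\delta^{-2}\nu.\tag{6}$$
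The periodic case of Lemma 3.1, applied to $x_-^p$ and $x_+^p$, gives
$$X=\sum_{j=0}^{(p-1)/2}(E\delta^{-2})^j\,m_j\,X_1^{p-2j},\qquad m_j=\sum_{|\mathfrak a|=j}\ \prod_{l\in\mathfrak a}\sigma^{pl}(\nu).$$
For $j>0$, rotations act freely on the $j$-edge matchings of $\mathbb Z/p$. So $m_j=\sum_{l\in\mathbb F_p}\varphi(t+lc\delta)$ for some $\varphi\in\Gamma_0[t]$ of degree at most $pj$ in $t$.

Since $\sum_ll^i=0$ for $0\le i<p-1$, we get $m_j\in\delta^{p-1}\Gamma$ and $\deg_tm_j<pj$. As $2j\le p-1$, the $\iota$-fixed element $X$ lies in $H+sH$, hence in $H$. Its symbol is $x^{p^2}$. ∎

The substitution
$$\theta:(e,f,h,x,y)\mapsto(-f,-e,-h,y,-x)$$
defines isomorphisms $H_z\to H_{\theta z}$. It extends to $\tilde H$, fixing $\delta$ and $s$, and it preserves $q$. Hence $y=y_++y_-$ with $[s,y_\pm]=\pm y_\pm$, and the elements
$$Y_1=y_+^p+y_-^p,\qquad Y=y_+^q+y_-^q$$
lie in $H$. The element $Y$ is central, with symbol $y^q$.

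Take $\operatorname{ad}s$-components in $2ey=w-(h-1)x$. This gives $2ey_\pm=(\pm s-h+1)x_\pm$. The element $x_\pm$ commutes with both $e$ and $\pm s-h+1$, while conjugation by $e$ shifts $h$ by $-2$. Inverting $e$ and taking $p$-th powers, we obtain
$$2Ey_\pm^p=(\pm\delta-J)x_\pm^p.\tag{7}$$
Therefore $J^rX+2E^rY=\delta^r(x_+^q-x_-^q)$. Square this identity, subtract $D^rX^2$, and use $x_-^qx_+^q=-E^r\delta^{-2r}N$. After cancelling $4E^r$, we get
$$E^rY^2+J^rXY-F^rX^2=N.\tag{8}$$

The symbols show that $Z_0=R[X,Y]$ is a polynomial ring in five variables, and that $H$ is free of rank $p^3q^2$ over it.

### 3.4. Dimensions of simple modules

We identify central elements with their values on a simple module.

**Lemma 3.4.** *Let $M$ be a simple $H$-module on which $(E,F)\ne(0,0)$. If $q=p^2$, assume also that $c\neq0$ on $M$. Then $\dim M\ge pq$ in each of the following cases:*

*(i) $D\ne0$ and $(X,Y)\ne(0,0)$ on $M$;*

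*(ii) $D=0$ and $N\ne0$ on $M$.*

*Proof.* The left side of (8) is preserved by $\theta$. So we may assume that $E\neq0$, that is, $e$ is invertible on $M$. Then $h$ has $p$ distinct eigenvalues on every nonzero subquotient of $M$ as a module over $e$ and $h$.

(i) A choice of $\delta\in k$ makes $M$ an $\tilde H$-module. By (7), the scalars $x_\pm^q$ are not both zero, so one of $x_\pm$ is invertible. By (4), the set of characters of $\Gamma$ occurring in $M$ is $\sigma$-stable. By (5), each orbit has $q$ elements. Each eigenspace is stable under $e$ and $h$, so it has dimension at least $p$.

(ii) *We first show that the minimal polynomial $\mu$ of $C$ on $M$ has degree $p$.* Let $I$ be the annihilator of $M$ in $\Gamma^\iota$, and let $\tilde I=I\Gamma=I\oplus sI$. For $u=u_0+su_1\in\Gamma$, with $u_0,u_1\in\Gamma^\iota$, put
$$\pi(u)=ux_-+\iota(u)x_+=u_0x-u_1w\in H.$$
By (4), $\pi(u\,\sigma(\varphi))=\pi(u)\varphi$ annihilates $M$ for every $\varphi\in I$. By (3),
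$$\pi(u)\pi(s)-\pi((s+1)u)\pi(1)=2e\,\frac{ua-\iota(ua)}{s}.$$
Take $u=\sigma(\varphi)$ and then $u=s\sigma(\varphi)$. We find that both components of $a\sigma(\varphi)$ lie in $I$, so $a\sigma(\varphi)\in\tilde I$. Since $a$ divides $N$, it is invertible modulo $\tilde I$. Thus $\sigma(\tilde I)\subset\tilde I$.

The ideal $\tilde I\cap k[s]$ is generated by $\mu(s^2)$ and contains $\delta^2$. So $\mu(s^2)$ is a nonconstant divisor of $(s^p-s)^2$ that has even degree and is invariant under $s\mapsto s+1$. It must equal $(s^p-s)^2$. Hence $\deg\mu=p$.

Factor $\mu$ into linear factors. The kernels of the partial products filter $M$ with $p$ nonzero subquotients, and $h$ has $p$ distinct eigenvalues on each. We obtain $p^2$ nonzero eigenspaces whose dimensions sum to at most $\dim M$. This settles the case $q=p$.

*Now let $q=p^2$.* By (7), the element $W=JX_1+2EY_1\in H$ equals $\delta(x_+^p-x_-^p)$. The elements $t,X_1,W$ commute with $C$ and $h$, so they act on each of the $p^2$ eigenspaces. By (4), (5) and (6),
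$$[t,X_1]=cW,\qquad[t,W]=cDX_1,\qquad W^2-DX_1^2=2E(\nu+\iota\nu).$$
We have $\iota\nu=\sigma^{-p}\nu\equiv\nu\pmod\delta$. Modulo $\tilde I$, the element $\delta$ is nilpotent and $\nu$ is invertible. So $\nu+\iota\nu$ is invertible modulo $\tilde I$, and hence modulo $I$. Thus $W$ is invertible on $M$.

It follows that $[t,W^{-1}X_1]=c$ is a nonzero scalar on $M$. Taking traces, we see that each of the $p^2$ eigenspaces has dimension divisible by $p$. ∎

### 3.5. Proof of Theorem A

Let $\mathcal Z$ be the abstract hypersurface ring in part 1. Viewed as a polynomial in $X,Y$, its equation is a nondegenerate quadratic form with coprime coefficients, minus a nonzero constant. So the equation is irreducible.

At a singular point we have $J^rY-2F^rX=2E^rY+J^rX=0$. These equations define a set of codimension $2$ in $\operatorname{Spec}Z_0$. By Serre's criterion, $\mathcal Z$ is a normal domain. It is free of rank $p$ over $Z_0$.

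By (8) there is a map $\mathcal Z\to Z(H)$. It is injective, because $\mathcal Z$ is a domain integral over $Z_0$. So $H$ has rank $p^2q^2$ over $\mathcal Z$.

By Lemma 3.4(i), the PI degree is at least $pq$. It follows that the PI degree equals $pq$, and that $\mathcal Z$ and $Z(H)$ have the same fraction field. Normality gives $\mathcal Z=Z(H)$.

The degrees of $1,T,\dots,T^{p-1}$ are distinct modulo $q$, which yields the formula for $\operatorname{gr}Z(H)$. The case $z=0$ gives $Z(A)=R[x^p,y^p,t_0]$. This proves parts 1 and 2.

For part 3, let $\Omega$ be all of $\operatorname{Spec}Z(H)$ if $c=0$, and the open set $\{c\ne0\}$ otherwise. By Lemma 3.4, the non-Azumaya points of $\Omega$ lie in
$$\{E=F=0\}\cup\{X=Y=0\}\cup\{D=N=0\}.$$
By (8), this set has codimension $2$. Lemma 2.1 shows that the Azumaya and smooth loci agree on $\Omega$.

Finally, suppose $c\ne0$, and put $z'=z-c\Delta^{p-1}$. Then $H_z/cH_z=H_{z'}/cH_{z'}$. By part 2 applied to $z'$, every simple module killed by $c$ has dimension at most $p^2<p^3$. So no point of $\{c=0\}$ is Azumaya. If $c\notin k$, this set is a nonempty divisor, and it contains smooth points because $Z(H)$ is normal. ∎

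## 4. The undeformed algebra in arbitrary rank

Let $\mathbf G=G\ltimes V$. Identify $L^*$ with the space of pairs $(M,\xi)\in\mathfrak g\times V$, using the trace form and the natural symplectic form $\omega$ on $V$. Define
$$P(\zeta)=\sum_{i=1}^nP_i\zeta^{n-i}\in S(L)[\zeta],\qquad Q(\zeta)\in S(\mathfrak g)[\zeta]$$
as follows.

- For $\mathfrak{gl}_n$, write $\xi=(v,\phi)$, and put $Q=\det(\zeta-M)$ and $P=\phi\operatorname{adj}(\zeta-M)v$.
- For $\mathfrak{sp}_{2n}$, put $Q=\det(u-M)$ and $P=\omega(\xi,\operatorname{adj}(u-M)\xi)$. Both are even in $u$, and we set $\zeta=u^2$.

Up to sign, $P$ is the determinant of $\zeta-M$ (or $u-M$) bordered by the column and the row determined by $\xi$. The coadjoint action of $V$ adds multiples of the border column to the columns of $M$, and multiples of the border row to its rows. So the $P_i$ are $\mathbf G$-invariant, already over $\mathbb Z[1/2]$. These invariants are well known in characteristic zero; see [Pa], [T3], [LT].

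The total degree of $P_i$ is $i+1$ for $\mathfrak{gl}_n$ and $2i+1$ for $\mathfrak{sp}_{2n}$. In both cases the maximal Jacobian minors of $(P_1,\dots,P_n)$ have total degree $m$.

Let $v_{\pm\varepsilon_j}$ be the weight basis of $V$. Suppose $M$ is diagonal and regular, and let $\zeta_j$ be the root of $Q$ corresponding to $\varepsilon_j$. Then, as a function of $\xi$,
$$P(\zeta_j)\text{ is a nonzero multiple of }v_{\varepsilon_j}v_{-\varepsilon_j}.\tag{9}$$

Let $\Sigma\subset L^*$ be the set where $dP_1,\dots,dP_n$ are linearly dependent.

**Lemma 4.1.**

*(a) $\Sigma$ has codimension at least $2$ in $L^*$. For every nonconstant $d\in S(\mathfrak g)$, the set $\Sigma\cap\{d=0\}$ has codimension at least $3$.*

*(b) Outside $\Sigma$, the Poisson tensor of $L^*$ has rank $2m$.*

*Proof.* (a) The non-cyclic matrices have codimension at least $3$ in $\mathfrak g$. Indeed, the semisimple part of such a matrix has a centralizer $\mathfrak l$ whose center has dimension at most $n-1$. Its nilpotent part lies in a non-regular orbit of $\mathfrak l$, of dimension at most $\dim\mathfrak l-n-2$.

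It therefore suffices to show that, for cyclic $M$, the fiber of $\Sigma$ over $M$ has codimension at least $2$ in $V$.

For $\mathfrak{gl}_n$, the derivatives of the $P_i$ with respect to $\phi$ span the same space as $v,Mv,\dots,M^{n-1}v$. The same holds with $v$ and $\phi$ interchanged. So on $\Sigma$ both $v$ and $\phi$ are non-cyclic, which is a condition of codimension $2$.

For $\mathfrak{sp}_{2n}$, we have $\partial_\xi P_i=2\omega(\,\cdot\,,q_i(M)\xi)$, where $q_i$ is an odd monic polynomial of degree $2i-1$. A cyclic matrix has only finitely many invariant subspaces. So, outside a set of codimension $2$, the minimal polynomial of $\xi$ under $M$ has degree at least $2n-1$. For such $\xi$, the $\partial_\xi P_i$ are independent unless that minimal polynomial is $\det(u-M)/u$.

In this remaining case $M$ has corank one and $\xi=M\eta$ for some $\eta$. The derivatives $\partial_\xi P_1,\dots,\partial_\xi P_{n-1}$ are independent, and $\partial_\xi P_n=0$. It is enough to show that $\partial_MP_n\neq0$ for generic $\eta$.

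Let $S$ be the symmetric matrix of $\omega(\cdot,M\cdot)$, and let $\xi'$ be the column of $\omega(\cdot,\xi)$. Then
$$P_n=\pm\det\begin{pmatrix}S&\xi'\\ \xi'^{\,T}&0\end{pmatrix}.$$
At our point $\xi'=S\eta$. If $\eta^TS\eta\ne0$, the bordered matrix has the one-dimensional kernel $\ker S\oplus0$. So the upper left block of its adjugate is a nonzero symmetric matrix. This says that $\partial_MP_n\ne0$.

(b) The $dP_i$ lie in the kernel of the Poisson tensor, so its rank is at most $2m$. Take $M$ regular diagonal and $\xi$ generic. The Poisson form is nondegenerate on the sum of the root spaces of $\mathfrak g$. The diagonal subalgebra pairs trivially with $\mathfrak g$ and perfectly with $\bigoplus_jkv_{\varepsilon_j}$. So the generic rank is exactly $\dim\mathfrak g+n=2m$.

We now use a degree argument as in [Pa]. The vector of principal Pfaffians of size $2m$ equals a nonzero rational function times the vector of signed complementary Jacobian minors. By (a), the minors have no common factor. Both vectors are homogeneous of degree $m$. Hence the rational function is a nonzero constant, which proves (b). ∎

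Let $Z=Z(A)$, and let $Z_p=R[v^p:v\in V]$ be the $p$-center of $A$. Write $\varphi\mapsto\hat\varphi$ for the $p$-semilinear $\mathbf G$-equivariant isomorphism $S(L)\to Z_p$ extending $x\mapsto x^p-x^{[p]}$.

Parts (a) and (b) of the next proposition follow the pattern of Veldkamp's theorem; compare [T6].

**Proposition 4.2.**

*(a) $S(L)^L$ is normal, and free over $S(L)^p$ with basis $P^\alpha$, $0\le\alpha_i<p$. The $\mathbf G$-invariants in $S(L)$ of degree $2$ in $V$ are the linear combinations of the $P_i$.*

*(b) There are $\mathbf G$-invariant elements $t_1,\dots,t_n\in A$, homogeneous of degree $2$ in $V$, such that $Z$ is free over $Z_p$ with basis $t^\alpha$, $0\le\alpha_i<p$. The ring $Z$ is normal, and $A$ has PI degree $p^m$.*

*(c) The non-Azumaya locus $\mathcal N\subset\operatorname{Spec}Z$ has codimension at least $2$. For nonconstant $d\in R$, the set $\mathcal N\cap\{d=0\}$ has codimension at least $3$.*

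*Proof.* (a) The ring $S(L)^p[\tau_1,\dots,\tau_n]/(\tau_i^p-P_i^p)$ is a complete intersection. Its spectrum is homeomorphic to $L^*$ and is smooth outside $\Sigma$. So it is a normal domain. It embeds in $S(L)^L$ by $\tau_i\mapsto P_i$, and $S(L)$ has rank $p^{2m}$ over it.

The Hamiltonian derivations span a space of dimension $2m$ over $\operatorname{Frac}S(L)$. So $S(L)$ has rank at least $p^{2m}$ over $S(L)^L$. By normality, the two subrings are equal.

An invariant of degree $2$ in $V$ therefore has the form $\sum f_iP_i$ with $f_i\in S(\mathfrak g)^p$. By freeness, each $f_i$ is $\mathbf G$-invariant. As $\xi$ varies, the translations of $M$ produced by $V$ generate all translations of $\mathfrak g$. So each $f_i$ is constant.

(b) Over $\mathbb Q$, the symmetrizations of the $P_i$ span an $n$-dimensional space of invariants of degree $2$ in $V$. Its intersection with $U(L_{\mathbb Z[1/2]})$ is a direct summand of rank $n$. Reduction modulo $p$ gives an $n$-dimensional space of $\mathbf G$-invariants in $A$.

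By (a), the associated graded of this space for the standard PBW filtration is the span of the $P_i$. Choose $t_i$ in it with PBW symbol $P_i$. Then
$$\operatorname{gr}_{\rm PBW}Z\subset S(L)^L\subset\operatorname{gr}_{\rm PBW}Z_p[t_1,\dots,t_n],$$
so equality holds. All the assertions now follow from (a).

(c) Apply Lemma 2.2 to $A$ over $Z$, with the PBW filtration. The operators are the left multiplications by a basis of $L$ (of degree $1$) and their adjoint actions (of degree $0$). The bad set of $A$ is $\mathcal N$.

At a point outside $\Sigma$, complete the $P_i$ to local coordinates by $u_1,\dots,u_{2m}$. The fiber of $S(L)$ over $S(L)^L$ is $k[u_1,\dots,u_{2m}]/(u_i^p)$. By Lemma 4.1(b), the matrix $(\{u_i,u_j\})$ is invertible. So a Poisson ideal of the fiber is stable under all $\partial/\partial u_i$, and is therefore zero or the whole fiber.

Thus the bad set of $S(L)$ lies in $\Sigma$. Now apply Lemma 4.1(a). ∎

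**Corollary 4.3.** *Let $d\in R$ be irreducible, and put $k(d)=\operatorname{Frac}(R/d)$. The center of $A\otimes_Rk(d)$ is $Z\otimes_Rk(d)$.*

*Proof.* Work over $Z_p\otimes_Rk(d)$, a polynomial ring in $2n$ variables. By Proposition 4.2(c), the image of $\mathcal N$ in its spectrum has codimension at least $2$. So the map $Z\otimes_Rk(d)\to Z(A\otimes_Rk(d))$ is an isomorphism at all primes of height at most one. Its source is free and its target is torsion-free. Hence it is an isomorphism. ∎

## 5. Proof of Theorem B

We first lift central elements over the generic point of $\operatorname{Spec}R$. The obstruction is a holonomy around the cycles of a discrete torus, and we show that it vanishes for $n\ge2$. We then show that the lifts have no poles.

### 5.1. Reduction to a quiver

Let $K$ be a separable closure of $\operatorname{Frac}R$. A subscript $K$ denotes $\otimes_RK$.

Over the algebraic closure $\bar K$, the algebra $U_K$ becomes a reduced enveloping algebra with regular semisimple $p$-character. We use the following standard facts about such an algebra [FP]. It is semisimple. Its simple modules are the $p^n$ baby Verma modules $M_\lambda$, each of dimension $p^{m-n}$, indexed by a torsor $\Lambda$ over $\mathbb F_p^n$. For a finite-dimensional $G$-module $W$, the tensor identity then gives $W\otimes M_\lambda\cong\bigoplus_\mu M_{\lambda+\mu}$, where $\mu$ runs over the weights of $W$ with multiplicity.

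Being separable, $U_K$ already splits over $K$. Choose a primitive idempotent $e_\lambda$ in each block. Put
$$\mathbf e=\sum_\lambda e_\lambda,\qquad B=\mathbf eA_K\mathbf e,\qquad B'=\mathbf eH_K\mathbf e.$$
Then $\operatorname{gr}B'=B$. Multiplication by $\mathbf e$ identifies the centers of $A_K$ and $H_K$ with those of $B$ and $B'$, compatibly with symbols.

The degree $j$ part of $A$ is $S^jV\otimes U$. Hence
$$\dim e_{\lambda'}B_je_\lambda=\#\{\text{weights of }S^jV\text{ congruent to }\lambda'-\lambda\bmod p\},\tag{10}$$
counted with multiplicity. So $B$ and $B'$ are both generated by the $e_\lambda$ and by one odd *arrow* $\lambda\to\lambda+\mu$ of degree one for each $\lambda\in\Lambda$ and each $\mu\in\{\pm\varepsilon_1,\dots,\pm\varepsilon_n\}$.

We record four facts.

**(F1) Cancellation.** *In $B$ and in $B'$, the product of nonzero elements of the forms $e_{\lambda''}ue_{\lambda'}$ and $e_{\lambda'}u'e_\lambda$ is nonzero. The map $Z_K\to Z_Ke_\lambda$ is injective.*

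The ring $Z_K$ is normal, since $K$ is separable over $\operatorname{Frac}R$. It is graded with degree zero part $K$, so it is a domain. Hence $A_K$ embeds in a central simple algebra of degree $p^m$ over $\operatorname{Frac}Z_K$.

The identity of $U_K$ is a sum of $p^m$ orthogonal primitive idempotents. So each of them has rank one in that central simple algebra. This proves the claims for $B$. The claim for $B'$ follows by taking symbols.

**(F2) Squares.** *For $\mu\ne\pm\nu$, the two paths of length two from $\lambda$ to $\lambda+\mu+\nu$ are nonzero multiples of each other in $B'$.*

Indeed, by (10) the even elements of degree at most $2$ in $e_{\lambda+\mu+\nu}B'e_\lambda$ form a line.

**(F3) Loops.** Let $\Theta=\bigoplus_iKt_i\subset Z_K$. By (10) and (F1), $e_\lambda B_2e_\lambda=\Theta e_\lambda$. So in $B$ the *loop* $\lambda\to\lambda+\mu\to\lambda$ equals $\ell_{\lambda,\mu}e_\lambda$ for a unique nonzero $\ell_{\lambda,\mu}\in\Theta$.

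These elements span $\Theta$, since the loops span $e_\lambda B_2e_\lambda$. Associativity gives $\ell_{\lambda+\mu,-\mu}=\ell_{\lambda,\mu}$. Let $\Theta_j$ be the span of all the $\ell_{\lambda,\pm\varepsilon_j}$, for $\lambda\in\Lambda$.

**(F4) Cycles.** Let $V'$ be the $K$-span of the elements $v^p$, $v\in V$. By (10) and (F1), $e_\lambda B_pe_\lambda=V'e_\lambda$. So the *cycle* of $p$ arrows in direction $\mu$ at $\lambda$ is a nonzero multiple of $C_\mu e_\lambda$ for some $C_\mu\in V'$. *The elements $C_\mu$ can be chosen independently of $\lambda$, and they form a basis of $V'$.*

To see this, extend scalars to $\bar K$ and conjugate the $p$-character to a diagonal one. The line spanned by $C_\mu$ does not depend on the choice of idempotents. We may therefore take $e_\lambda$ to be the torus-invariant projection onto the highest weight line of $M_\lambda$. An arrow in direction $\mu$ then has weight $\mu$ for the maximal torus of $G$. So $C_\mu$ is proportional to $v_\mu^p$.

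### 5.2. A spanning property

This is the only step that needs $n\ge2$.

**Lemma 5.1.** *For every $i$, we have $\sum_{j\ne i}\Theta_j=\Theta$.*

*Proof.* Let $\zeta_1,\dots,\zeta_n$ be the roots of $\hat Q(\zeta)\in R[\zeta]$. The generic characteristic polynomial $Q$ is separable. It is also irreducible, because the variety of pairs $(M,\text{root of }Q)$ is dominated by $G\times\{\text{diagonal elements of }\mathfrak g\}$. So the $\zeta_j$ lie in $K$, and $\operatorname{Gal}(K/\operatorname{Frac}R)$ permutes them transitively.

Go around the cycle in direction $\varepsilon_j$ and come back along the opposite cycle. By (9), (F3) and (F4), with a suitable numbering of the roots, we get
$$\hat P(\zeta_j)\ \doteq\ C_{-\varepsilon_j}C_{\varepsilon_j}\ \doteq\ \prod_{l\in\mathbb F_p}\ell_{\lambda+l\varepsilon_j,\,\varepsilon_j}\tag{11}$$
for every $\lambda$. Here $\doteq$ means equality up to a factor in $K^\times$.

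In particular, $K[t_1,\dots,t_n]$ contains $n$ algebraically independent elements, so it is a polynomial ring. The space $\Theta_j$ is the span of the linear factors of $\hat P(\zeta_j)$ in this ring. Hence the Galois group permutes the $\Theta_j$ as it permutes the $\zeta_j$.

Suppose the lemma fails for one $i$. Then it fails for every $i$. Choose nonzero $\psi_i\in\Theta^*$ vanishing on all $\Theta_j$ with $j\neq i$. Since $\sum_j\Theta_j=\Theta$, the functional $\psi_i$ does not vanish on $\Theta_i$. So the $\psi_i$ form a basis of $\Theta^*$. It follows that each $\Theta_j$ is a line $K\ell_j$, and that the $\ell_j$ form a basis of $\Theta$. By (11),
$$\hat P(\zeta_j)\doteq\ell_j^p .$$

Thus every $t_i^p$ is a $K$-linear combination of $\hat P_1,\dots,\hat P_n$. Since $Z$ has a $Z_p$-basis containing $1$, we get $t_i^p\in Z_p$. This element is $\mathbf G$-invariant of degree $2p$ in $V$. By Proposition 4.2(a), it is a $k$-linear combination of $\hat P_1,\dots,\hat P_n$.

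The $t_i^p$ are linearly independent and $k$ is perfect. So $\hat P_i=\theta_i^p$ for some basis $\theta_1,\dots,\theta_n$ of $\bigoplus_ikt_i$. We now have
$$\sum_{i=1}^n\zeta_j^{\,n-i}\,\theta_i^p\doteq\ell_j^p .$$
Compare the coefficients of $\theta_{n-1}^p$ and $\theta_n^p$. This shows that each $\zeta_j$ is a $p$-th power in $K$, and hence so is $\sum_j\zeta_j$.

But $\sum_j\zeta_j$ is a nonzero form of degree $1$ or $2$ in the generators of $R$. It is not a $p$-th power in $\operatorname{Frac}R$, nor in any separable extension. This is a contradiction. ∎

### 5.3. Lifting over the generic point

**Proposition 5.2.** *Every nonzero element of $\Theta$ or of $V'$ is the symbol of a central element of $H_K$ of the same parity.*

*Proof.* Let $\mathcal F_\lambda$ be the space of even elements of degree at most $2$ in $e_\lambda B'e_\lambda$. It is spanned by $e_\lambda$ and the loops at $\lambda$. By (F3) there is an exact sequence
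$$0\to Ke_\lambda\to\mathcal F_\lambda\to\Theta\to0 .$$

*Transport along arrows.* Let $a:\lambda\to\lambda'$ be an arrow and let $u\in\mathcal F_\lambda$. Choose $u'\in\mathcal F_{\lambda'}$ with the same image in $\Theta$. Since $\Theta$ is central in $B$, the odd element $au-u'a$ has degree at most one. So it is a multiple of $a$. After adjusting $u'$ by a multiple of $e_{\lambda'}$, we have
$$au=u'a .$$
By (F1), this equation determines $u'$. We obtain an isomorphism $\mathcal F_\lambda\to\mathcal F_{\lambda'}$, called *transport*, which induces the identity on $K$ and on $\Theta$.

*Flatness.* By (F1) and (F2), the transports along the two sides of a square agree.

Let $u_0$ be a loop at $\lambda$. Transporting $u\in\mathcal F_\lambda$ around it shows that $[u_0,u]\in Ku_0$. For two loops $u_0,u_1$, we get $[u_0,u_1]\in Ku_0\cap Ku_1$. This forces $[u_0,u_1]=0$, whether or not the loops are proportional. So the elements of $\mathcal F_\lambda$ commute. By (F1), transport around a loop is therefore the identity.

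Transport is thus a flat connection on the torus obtained by filling in the squares of the grid $\Lambda$. Its holonomy is generated by the transports around the cycles in directions $\varepsilon_1,\dots,\varepsilon_n$. The $i$-th of these has the form
$$u\mapsto u+\psi_i(\bar u)\,e_\lambda,$$
where $\bar u\in\Theta$ is the image of $u$ and $\psi_i\in\Theta^*$. By flatness, $\psi_i$ does not depend on $\lambda$.

*The holonomy is trivial.* Let $j\neq i$. By two applications of (F2), transport in direction $\varepsilon_i$ carries a loop in direction $\pm\varepsilon_j$ to a multiple of the parallel loop. After a full cycle, the loop returns to a multiple of itself with the same nonzero symbol. So it returns to itself.

Thus $\psi_i$ vanishes on $\Theta_j$ for all $j\neq i$. Lemma 5.1 gives $\psi_i=0$.

Consequently, each $\theta\in\Theta$ lifts to a family $u_\lambda\in\mathcal F_\lambda$ compatible with transport. The element $T_\theta=\sum_\lambda u_\lambda$ commutes with all arrows and idempotents, so it is central in $B'$.

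*Lifting $V'$.* In $B$, write $C_\mu\mathbf e$ as a linear combination of the cycles in direction $\mu$. Let $\tilde C_\mu\in B'$ be the same combination of paths.

Let $a$ be an arrow whose direction is not $-\mu$. By (F2), the elements $a\tilde C_\mu$ and $\tilde C_\mu a$ are multiples of a single path. They have the same symbol, so they are equal.

Let $b$ be an arrow in direction $-\mu$, and let $a$ be the opposite arrow. The loop $ab$ has the form $(T_\theta+\gamma)e_\lambda$ with $\gamma\in K$, so it commutes with $\tilde C_\mu$. Hence $a[b,\tilde C_\mu]=0$. By (F1), $[b,\tilde C_\mu]=0$.

So $\tilde C_\mu$ is central. The $C_\mu$ span $V'$, which finishes the proof. ∎

### 5.4. The lifts have no poles

Let $\bar u$ be one of the generators $t_i$ or $v^p$ of $Z$ over $R$. Choose a lift $u_0\in H$ of the same parity.

Apply a $\operatorname{Frac}R$-linear retraction $K\to\operatorname{Frac}R$ to the central lift given by Proposition 5.2. We obtain a central element
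$$u=u_0+u_1\in H\otimes_R\operatorname{Frac}R,$$
where $u_1$ has the same parity as $\bar u$ and smaller degree.

If $\bar u=t_i$, then $u_1\in U\otimes_R\operatorname{Frac}R$. In that case we subtract a scalar, so that the coefficient of $1$ in $u_1$, with respect to the PBW basis over $R$, is zero.

We claim that $u_1\in H$. Otherwise its coefficients have a pole along some irreducible $d\in R$, of maximal order $j\ge1$. Then $d^ju$ and $d^ju_1$ have the same reduction modulo $d$, and this reduction is a nonzero central element of $H\otimes_Rk(d)$. By Corollary 4.3, its symbol lies in $Z\otimes_Rk(d)$.

This symbol is either odd of degree less than $p$, or of degree zero with vanishing coefficient of $1$. By Proposition 4.2(b), $Z\otimes_Rk(d)$ has no nonzero element of either kind. This proves the claim.

We have now constructed the central elements $T_i$ and $X_v$ of $H$. Since $\operatorname{gr}Z(H)\subset Z$ always holds, we conclude that $\operatorname{gr}Z(H)=Z$.

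Passing to symbols shows that $R[X_v]$ is a polynomial ring, that $H$ is free of rank $p^{\dim L}$ over it, and that $Z(H)$ is free over it with the stated basis. So $H$ has rank $p^{2m}$ over its center, and its PI degree is $p^m$.

Finally, apply Lemma 2.2 to $H$ over $Z(H)$, with the filtration by degree in $V$. Take $d=0$, and take as operators the left and right multiplications by bases of $\mathfrak g$ and $V$. The two bad sets are the non-Azumaya loci of $H$ and of $A$. By Proposition 4.2(c), the non-Azumaya locus of $H$ has codimension at least $2$. Lemma 2.1 shows that the Azumaya and smooth loci coincide. ∎
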